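\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp Fefferman-Stein decomposition]{Sharp Fefferman-Stein decomposition for $Q$-spaces and local correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Riesz transforms are needed to decompose every function in $Q_\alpha(\R^n)$, $0<\alpha\le n/2$, with coefficients in $Q_\alpha\cap L^\infty$. The identity and $l$ Riesz transforms suffice if and only if $l>n-2\alpha$. The $n$ Riesz transforms alone suffice if and only if $\alpha>1/2$. The proof is constructive and extends to systems of homogeneous multipliers on Besov and Triebel-Lizorkin spaces of Morrey type. It also solves the Bourgain-Brezis problem for Hodge systems in $\dot B^{n/p}_{p,q}$ and $\dot F^{n/p}_{p,q}$ for all $1<p<\infty$ and $1<q\le\infty$.
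\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we find all sets of Riesz transforms which give a Fefferman-Stein decomposition of $Q_\alpha(\R^n)$. We deduce the result from a general theorem on bounded solutions of systems of singular integral equations.

Write $R_0$ for the identity and $R_1,\dots,R_n$ for the Riesz transforms. The starting point is the following classical theorem.

\begin{thm}[\cite{FS}]
Modulo constants, $BMO(\R^n)=\sum_{i=0}^nR_iL^\infty(\R^n)$.
\end{thm}

Janson \cite{J} and Uchiyama \cite{U} showed that smooth homogeneous multipliers $\theta=(\theta_1,\dots,\theta_m)$ of degree zero can replace $R_0,\dots,R_n$ exactly when $\theta(\xi)$ and $\theta(-\xi)$ are linearly independent for every $\xi\ne0$. In particular, none of the $n+1$ operators can be left out.

For $0<\alpha<1$, Ess\'en, Janson, Peng and Xiao \cite{EJPX} introduced the space $Q_\alpha(\R^n)$ through the condition
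\[
\sup_{I\text{ cube}}|I|^{\frac{2\alpha}n-1}\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy<\infty,
\]
and asked for its Fefferman-Stein decomposition. Yang, Qian and Li extended the scale to $\alpha\le n/2$ and gave the following answer.

\begin{thm}[\cite{YQL}]\label{thB}
If $0\le\alpha<n/2$, then $Q_\alpha=\sum_{i=0}^nR_i(Q_\alpha\cap L^\infty)$.
\end{thm}

Since $Q_\alpha$ shrinks as $\alpha$ grows, one may hope to use fewer operators.

\begin{problem}
For which $S\subset\{0,1,\dots,n\}$ is $Q_\alpha=\sum_{i\in S}R_i(Q_\alpha\cap L^\infty)$?
\end{problem}

Our main result, Theorem \ref{main}, is a complete answer. \emph{For $0<\alpha\le n/2$, the decomposition holds if and only if}
\begin{equation}\label{answer}
0\in S\ \text{ and }\ |S|-1>n-2\alpha,\qquad\text{or}\qquad S=\{1,\dots,n\}\ \text{ and }\ \alpha>\tfrac12 .
\end{equation}
Thus any one of the operators in Theorem \ref{thB} can be dropped if $\alpha>1/2$, and none can be dropped if $\alpha\le1/2$. For $\alpha>(n-1)/2$, every $f\in Q_\alpha$ has the form $g_0+R_1g_1$ with $g_0,g_1\in Q_\alpha\cap L^\infty$. The proof does not use Theorem \ref{thB}.

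There are two difficulties.

(1) Uchiyama builds a bounded vector field scale by scale, adding increments orthogonal to the direction $\nu$ already reached. Once an operator is removed, such increments do not exist for frequencies in a certain cone $Z_\nu$.

(2) The error made at each step has to be small on every cube, and errors from different scales must not accumulate.

For the first, we ask only that the increment point inwards. We dominate the data by a positive function which is almost constant in $k$ directions over $L$ wavelengths. The directions are chosen so that its high frequencies avoid $Z_\nu$, and these frequencies are then supplied by an element of the kernel of the operator. The low frequencies form an error of relative size about $L^{k/2-\alpha}$. For the second, we correct only on selected cubes and keep a margin which absorbs the others.

The method applies to a general system $K$ and to the dilation invariant spaces $\dot B^{s,\tau}_{p,q}$ and $\dot F^{s,\tau}_{p,q}$ with $0<s\le n/p$ and $\tau=1/p-s/n$. We attach two integers $\kappa_-\le\kappa_+$ to $K$. Bounded solutions exist if $sp>\kappa_+$ and need not exist if $sp\le\kappa_-$. This gives a necessary and sufficient condition for Riesz transforms, for Hodge systems, and for every $K$ when $sp\le1$ or $sp>n-1$, hence always when $n\le2$. When $\kappa_-<\kappa_+$, the intermediate range is left open. For these spaces we thereby also answer the question in \cite{YQL} on decompositions of Besov-Morrey and Triebel-Lizorkin-Morrey spaces. For spaces of smoothness zero, see \cite{YQ}.

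The closest earlier results with fewer operators concern the endpoint $sp=n$. For $Q_{n/2}=\dot H^{n/2}$, the case $S=\{1,\dots,n\}$ goes back to Bourgain and Brezis \cite{BB1} for $n=2$ and to Maz'ya \cite{M} in general. Bourgain and Brezis \cite{BB2} proved that for each $l$-form $v\in\dot W^{1,n}$, $1\le l\le n-1$, there is $u\in\dot W^{1,n}\cap L^\infty$ with $du=dv$, and asked about other critical spaces. This was proved for $\dot F^{n/p}_{p,q}$ with $n<p+l$ in \cite{BMR,BRWY}. Recently, by duality methods, Ars\'enio \cite{A1,A2} treated all $l$ in $\dot B^{n/p}_{p,q}$ with $q\le p\le2$ and in $\dot F^{n/p}_{p,q}$ with $p\le q\le2$. Dai, Deng, Shi, Wu and Yang \cite{DDSWY} treated all $l$ in $\dot F^{n/p}_{p,2}$. Corollary \ref{hodge} removes these restrictions on $p$ and $q$, and gives the sharp threshold $sp>n-l$ in the Morrey scale. We know of no earlier decomposition of $Q_\alpha$, $\alpha<n/2$, by a proper subset of $R_0,\dots,R_n$.

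Several ideas are borrowed. Adapting each increment to the current direction, and iterating on the error, comes from \cite{U}. Anisotropic majorants and damping factors come from \cite{BB1,BB2}, and our selection of cubes is related to the splittings in \cite{BB2,BRWY}. The numbers $\kappa_\pm$ correspond to the two families of wave cones in \cite{ADHR}, and $\kappa_+<n$ is a form of the cancellation condition of \cite{VS}. The new point is the corrector of Lemma \ref{corrector}, which lets the constructions of Uchiyama and of Bourgain and Brezis work together.

Section 2 fixes the spaces and operators. Section 3 constructs the local correctors, and Section 4 describes the spaces by smooth blocks. Section 5 contains the counterexamples and the decomposition theorems. The existence theorem on which they rest is proved in Section 6.

\section{Preliminaries}

Throughout,
\[
1<p<\infty,\qquad 1<q\le\infty,\qquad 0<s\le n/p .
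\]
Functions are real or $\R^m$-valued. Complex functions are handled through their real and imaginary parts.

\subsection{Families of functions}
Let $\D_j$ be the set of half-open dyadic cubes of side $2^{-j}$. A cube $I$ has side $\ell(I)$ and center $x_I$, and $\langle F\rangle_I$ is the mean of $|F|$ on $I$. Put
\[
\rho_I(x)=\big(1+\ell(I)^{-2}|x-x_I|^2\big)^{-n-1}.
\]
Then $\rho_I\approx1$ on $I$, $\sum_{I\in\D_j}\rho_I\le C$, and $\ell(I)^{|\beta|}|\partial^\beta\rho_I|\le C_\beta\rho_I$.

For a family $F=(F_j)_{j\in\mathbb Z}$ of measurable functions, set
\begin{align*}
\|F\|_{\mathbf b}&=\sup_{i\in\mathbb Z,\,P\in\D_i}\ell(P)^{s-\frac np}\Big(\sum_{j\ge i}2^{jsq}\|F_j\|_{L^p(P)}^q\Big)^{1/q},\\
\|F\|_{\mathbf f}&=\sup_{i\in\mathbb Z,\,P\in\D_i}\ell(P)^{s-\frac np}\Big\|\Big(\sum_{j\ge i}2^{jsq}|F_j|^q\Big)^{1/q}\Big\|_{L^p(P)},
\end{align*}
with the usual change for $q=\infty$. We fix one of these norms and call it $\|F\|$. A family is \emph{finite} if $F_j=0$ for all but finitely many $j$. Define
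\[
F^*_j=\sum_{I\in\D_j}\langle F_j\rangle_I\,\rho_I .
\]
Note that
\begin{equation}\label{slow}
F_j^*(y)\le C(1+2^j|x-y|)^{2n+2}F_j^*(x).
\end{equation}

\begin{lemma}\label{seq}
Let $t\ge0$ be an integer.
\begin{itemize}
\item[(i)] $\langle F_{i+t}\rangle_P\le2^{-ts}\|F\|$ for $P\in\D_i$.
\item[(ii)] $\|(F_{j+t})_j\|\le2^{-ts}\|F\|$ and $\|(F_{j-t})_j\|\le2^{tn/p}\|F\|$.
\item[(iii)] $\|F^*\|\le C\|F\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality. The first bound in (ii) is immediate, and the second follows on replacing $P$ by its $t$-th ancestor. For (iii), let $x\in P\in\D_i$ and $j\ge i$. Let $P_\mu$ be the union of the $\mu$-th ancestor of $P$ and its neighbors in $\D_{i-\mu}$. With $\mathcal M$ the Hardy-Littlewood maximal operator,
\[
F_j^*(x)\le C\sum_{\mu\ge0}2^{-\mu(n+2)}\langle F_j\rangle_{B(x,2^{\mu-j})}\le C\sum_{\mu\ge0}2^{-\mu(n+2)}\mathcal M(F_j\one_{P_\mu})(x).
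\]
Since $\mathcal M$ is bounded on $L^p$ and on $L^p(\ell^q)$ \cite{FS0}, the $\mu$-th term contributes at most $C2^{-\mu(n+2)}2^{\mu(n/p-s)}\|F\|$.
\end{proof}

\subsection{$Q$-spaces and their relatives}
Let $\Delta_j=\varphi(2^{-j}D)$, where $\varphi$ is smooth, real and even, is supported in $\{1/2\le|\xi|\le2\}$, and satisfies $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\neq0$.

\begin{definition}
$X$ is the space of all $f\in BMO(\R^n)$, modulo constants, such that $\|f\|_X=\|(\Delta_jf)_j\|<\infty$.
\end{definition}

Thus $X$ is $\dot B^{s,\tau}_{p,q}$ or $\dot F^{s,\tau}_{p,q}$ with $\tau=1/p-s/n$; see \cite{YY,YSY}. Requiring $f\in BMO$ only selects a representative modulo polynomials, by Theorem \ref{blocks}. If $sp=n$, then $X$ is $\dot B^{n/p}_{p,q}$ or $\dot F^{n/p}_{p,q}$. If $p=q=2$ and $s=\alpha$, then $X=Q_\alpha(\R^n)$; see \cite{YY} and Remark \ref{wavelets}. We use the same letter $X$ for vector-valued functions.

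\subsection{Homogeneous multipliers}
We call $K=\theta(D)$ \emph{admissible} if $\theta:\R^n\setminus\{0\}\to\mathbb C^{m'\times m}$ is smooth, positively homogeneous of degree zero and of constant rank, and $\theta(-\xi)=\overline{\theta(\xi)}$. An identity $Ku=Kv$ is tested against functions whose Fourier transforms lie in $C_c^\infty(\R^n\setminus\{0\})$. For $u,v\in BMO$ this means equality modulo constants, since $K$ preserves $BMO$ and the only polynomials in $BMO$ are constants.

Let $\Pi(\xi)$ be the orthogonal projection of $\mathbb C^m$ onto $\ker\theta(\xi)$. Because the rank is constant, $\Pi$ and the Moore-Penrose inverse $\theta^\dagger$ are smooth. Also $I-\Pi=\theta^\dagger\theta$ and $\Pi(-\xi)=\overline{\Pi(\xi)}$.

\begin{definition}
For a unit vector $\nu\in\R^m$, let $Z_\nu=\{\xi\ne0:\Pi(\xi)\nu=0\}$. With $V$ and $W$ ranging over linear subspaces of $\R^n$, put
\begin{align*}
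\kappa_-&=\max_\nu\max\{\dim V: V\setminus\{0\}\subset Z_\nu\},\\
\kappa_+&=\max_\nu\min\{\operatorname{codim}W: W\cap Z_\nu=\emptyset\}.
\end{align*}
\end{definition}

Such $V$ and $W$ meet only at $0$, so $\kappa_-\le\kappa_+$. Equality holds if every $Z_\nu\cup\{0\}$ is a subspace. Since $Z_\nu$ is a symmetric cone, we also have
\begin{equation}\label{extreme}
\kappa_-=0\iff\kappa_+=0,\qquad\kappa_-=n\iff\kappa_+=n .
\end{equation}

\section{Local quantities and correctors}

In this section and in Section 6, $K$ is admissible and $k:=\kappa_+<sp$. In particular $k<n$. Fix $r\in(1,p)$ with $k/r<s$. Let $L=2^\lambda$ with an integer $\lambda\ge1$. Constants $C$ do not depend on $L$, while constants $C_L$ may. Neither depends on the data.

\subsection{Local quantities and active cubes}
Let $a=(a_j)$ be a finite family with $\|a\|<\infty$, where $a_j\ge0$ is constant on each cube of $\D_j$. For $Q\in\D_{j-\lambda}$ define
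\[
b_Q=\big(L^k\langle a_j^r\rangle_Q\big)^{1/r}.
\]
The cube $Q$ contains $L^n$ cubes of $\D_j$, and $a_j\le\|a\|$ by Lemma \ref{seq}(i). Hence
\begin{equation}\label{crude}
a_j\le L^nb_Q\ \text{ on }Q,\qquad b_Q\le L^n\|a\| .
\end{equation}

Let $T\ge2/s$ be an integer. We call $Q$ \emph{active} if
\[
\ell(Q)^{-s}b_Q>2\,\ell(Q')^{-s}b_{Q'}
\]
for every dyadic $Q'\supset Q$ with $\ell(Q')\ge2^T\ell(Q)$. Let $b^\A_i$ be the sum of $b_Q\one_Q$ over the active cubes $Q\in\D_i$.

\begin{lemma}\label{active}
{\rm(i)} If $Q$ is not active and $b_Q>0$, then for some $t\ge T$ its $t$-th ancestor $Q'$ is active and $b_Q\le2^{-ts/2}b_{Q'}$.

{\rm(ii)} $\|b^\A\|\le CTL^{k/r-s}\|a\|$.
\end{lemma}

\begin{proof}
(i) By definition, for some $t\ge T$ the $t$-th ancestor $Q'$ satisfies $b_Q\le2^{1-ts}b_{Q'}\le2^{-ts/2}b_{Q'}$. If $Q'$ is not active, repeat the step. The process stops because $b$ vanishes on all large cubes.

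(ii) Let $P\in\D_{i_0}$. For $i\ge i_0$, Jensen's inequality gives
\[
\|b^\A_i\|_{L^p(P)}\le L^{k/r}\|a_{i+\lambda}\|_{L^p(P)}.
\]
Together with Lemma \ref{seq}(ii), this settles the norm $\mathbf b$.

For the norm $\mathbf f$, fix $x\in P$. Consider the finitely many active cubes containing $x$ whose levels lie in one residue class modulo $T$. The number $\ell(Q)^{-s}b_Q$ at least doubles from each of them to the next smaller one. Thus, with $G=\one_P\sup_{j\ge i_0}2^{js}a_j$,
\[
\sum_{i\ge i_0}2^{is}b^\A_i(x)\le2T\sup_{x\in Q\subset P}\ell(Q)^{-s}b_Q\le CTL^{k/r-s}\big(\mathcal M(G^r)(x)\big)^{1/r}.
\]
Since $r<p$ and $\|G\|_p\le\ell(P)^{n/p-s}\|a\|$, the maximal theorem finishes the proof.
\end{proof}

\subsection{Correctors}
Given a subspace $W$, write $\xi=(\xi',\xi'')$ and $x=(x',x'')$ in orthonormal coordinates of $W\oplus W^\perp$. There is $c\in(0,1)$ with the following property. For every unit vector $\nu$ there is a subspace $W$ of codimension $k$ such that
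\begin{equation}\label{cone}
|\Pi(\xi)\nu|\ge c\qquad\text{if }\xi\ne0\text{ and }|\xi''|\le c|\xi'| .
\end{equation}
Indeed, for each $\nu_0$ some $W$ of codimension $k$ misses $Z_{\nu_0}$. By continuity and homogeneity, \eqref{cone} holds with this $W$ and some $c$ for all $\nu$ near $\nu_0$. Finitely many such neighborhoods cover the unit sphere of $\R^m$.

\begin{lemma}\label{corrector}
Let $Q\in\D_{j-\lambda}$ and let $\nu\in\R^m$ be a unit vector. There are Schwartz functions $w_Q,e_Q:\R^n\to\R^m$ such that
\begin{equation}\label{dominate}
Kw_Q=0,\qquad\nu\cdot(w_Q+e_Q)\ge a_j\one_Q\quad\text{on }\R^n,
\end{equation}
and, for $|\beta|\le n$,
\begin{equation}\label{size}
\ell(Q)^{|\beta|}|\partial^\beta e_Q|\le Cb_Q\rho_Q^2,\qquad\ell(Q)^{|\beta|}|\partial^\beta w_Q|\le C_Lb_Q\rho_Q^2 .
\end{equation}
\end{lemma}

\begin{proof}
After a translation and a dilation, $Q$ has center $0$ and side $1$, and $a_j$ is constant on subcubes of side $1/L$. Take $W$ as in \eqref{cone}. For $\mu\in\mathbb Z^{n-k}$ put
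\[
U_\mu=\{x\in Q:Lx'-\mu\in[0,1)^{n-k}\},\qquad M_\mu=\sup_{U_\mu}a_j,
\]
with $M_\mu=0$ if $U_\mu$ is empty. Nonempty slabs $U_\mu$ have $|\mu|\le CL$, and each subcube meets at most $C$ slabs. Hence
\[
\sum_\mu M_\mu^r\le CL^n\langle a_j^r\rangle_Q=CL^{n-k}b_Q^r.
\]
There are at most $CL^{n-k}$ nonzero terms, so H\"older's inequality gives
\begin{equation}\label{mass}
\sum_\mu M_\mu\le CL^{n-k}b_Q .
\end{equation}

Fix nonnegative Schwartz functions $\phi$ on $\R^{n-k}$ and $\psi$ on $\R^k$ such that
\begin{gather*}
\phi\ge1\text{ on }[0,1]^{n-k},\qquad\operatorname{supp}\widehat\phi\subset\{|\xi'|\le1\},\\
\psi\ge1\text{ on }\{|x''|\le\sqrt n\},\qquad\operatorname{supp}\widehat\psi\subset\{|\xi''|\le c\}.
\end{gather*}
Squares of suitable band-limited functions will do. If $k=0$, take $\psi=1$. Then
\[
\omega(x):=\psi(x'')\sum_\mu M_\mu\phi(Lx'-\mu)\ge a_j(x)\one_Q(x),
\]
and
\[
\widehat\omega(\xi)=\widehat\psi(\xi'')\,\widehat\phi(\xi'/L)\,L^{k-n}\sum_\mu M_\mu e^{-\mathrm i\mu\cdot\xi'/L}.
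\]
By \eqref{mass} and $|\mu|\le CL$, we have $|\partial^\beta\widehat\omega|\le C_\beta b_Q$ for every $\beta$, uniformly in $L$.

Let $\zeta\in C_c^\infty(\R^{n-k})$ be real, even and equal to $1$ on the unit ball. Define
\[
\widehat{e_Q}(\xi)=\zeta(\xi')\,\widehat\omega(\xi)\,\nu,\qquad
\widehat{w_Q}(\xi)=(1-\zeta(\xi'))\,\widehat\omega(\xi)\,\frac{\Pi(\xi)\nu}{|\Pi(\xi)\nu|^2}.
\]
On the support of $(1-\zeta)\widehat\omega$ we have $|\xi'|\ge1$ and $|\xi''|\le c$. By \eqref{cone}, the last quotient is smooth there, and its derivatives are bounded independently of $\nu$ and $L$. The symmetry of $\Pi$ makes $w_Q$ real-valued.

Since $\theta\Pi=0$, we have $Kw_Q=0$. Since $\nu\cdot\Pi(\xi)\nu=|\Pi(\xi)\nu|^2$, we have $\nu\cdot(w_Q+e_Q)=\omega$. This proves \eqref{dominate}.

All derivatives of $\widehat{e_Q}$ and $\widehat{w_Q}$ are bounded by $C_\beta b_Q$. The first function is supported in a fixed ball, and the second in $\{|\xi|\le L+1\}$. Integration by parts in the inversion formula gives \eqref{size}.
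\end{proof}

\section{Block characterization of $X$}

A \emph{block family} is a family $v=(v_j)$ of $C^n$ functions. Its \emph{envelope} $a=(a_j)$ is defined by
\[
a_j(x)=\max_{|\beta|\le n}2^{-j|\beta|}\sup_I|\partial^\beta v_j|,\qquad x\in I\in\D_j .
\]
We put $[v]=\|a\|$ and $\Sigma v=\sum_jv_j$. By \eqref{slow} and Lemma \ref{seq}(iii),
\begin{equation}\label{env}
2^{-j|\beta|}|\partial^\beta v_j|\le F_j^*\ \text{ for all }j\text{ and }|\beta|\le n\quad\Longrightarrow\quad[v]\le C\|F\| .
\end{equation}
The next theorem is a version of the standard molecular decomposition; compare \cite{YSY}. We include the proof because it matters that the blocks need no vanishing moments.

\begin{theorem}\label{blocks}
{\rm(i)} If $[v]<\infty$, then $\Sigma v$ converges in $\mathcal S'$ modulo constants, and
\[
\|\Sigma v\|_{BMO}+\|\Sigma v\|_X\le C[v].
\]

{\rm(ii)} If $\vartheta$ is smooth off the origin and homogeneous of degree zero, then for all $f\in\mathcal S'$,
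\[
[(\vartheta(D)\Delta_jf)_j]\le C\|(\Delta_jf)_j\|.
\]

Consequently $X$ is a Banach space, it embeds continuously in $BMO$, and $\vartheta(D)$ is bounded on $X$.
\end{theorem}

\begin{proof}
(i) For $P\in\D_i$, Lemma \ref{seq}(i) gives
\[
\sum_{j\ge i}\langle v_j\rangle_P\le C[v],\qquad\sum_{j<i}\|\nabla v_j\|_\infty\le C2^i[v].
\]
Hence $\sum_{j\ge0}v_j+\sum_{j<0}(v_j-v_j(0))$ converges in $L^1((1+|x|)^{-n-2}dx)$. Every cube is covered by $2^n$ dyadic cubes of comparable size, so the same two estimates give the $BMO$ bound.

Let $\psi$ be a Schwartz function all of whose moments vanish, and put $\psi_i=2^{in}\psi(2^i\cdot)$. For $t\ge0$, the decay of $\psi$ gives $|\psi_i*v_{i+t}|\le C(a^{(t)})^*_i$, where $a^{(t)}=(a_{j+t})_j$. For $t\ge1$, subtract from $v_{i-t}$ its Taylor polynomial of degree $n-1$ at the point of evaluation. Using $a_j\le Ca_j^*$ and \eqref{slow}, we get $|\psi_i*v_{i-t}|\le C2^{-tn}a^*_{i-t}$. Thus
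\begin{equation}\label{pointwise}
|\psi_i*\Sigma v|\le C\sum_{t\ge0}(a^{(t)})_i^*+C\sum_{t\ge1}2^{-tn}a^*_{i-t}.
\end{equation}
By Lemma \ref{seq}, the right side, as a family indexed by $i$, has norm at most
\[
C\sum_{t\ge0}\big(2^{-ts}+2^{-t(n-n/p)}\big)[v]\le C[v].
\]
Now take $\widehat\psi=\varphi$.

(ii) The function $2^{-j|\beta|}\partial^\beta\vartheta(D)\Delta_jf$ is the convolution of $\Delta_jf$ with $2^{jn}\Theta_\beta(2^j\cdot)$, for a fixed Schwartz function $\Theta_\beta$. So \eqref{env} applies with $F_j=C\Delta_jf$.

The embedding and the boundedness of $\vartheta(D)$ follow from (i) and (ii). Completeness follows from the embedding and Fatou's lemma.
\end{proof}

\begin{remark}\label{wavelets}
Let $\Phi^\epsilon_I$ be the Meyer wavelets and let $f\in BMO$. Let $F_j$ equal $|I|^{-1/2}\max_\epsilon|\langle f,\Phi^\epsilon_I\rangle|$ on $I\in\D_j$. Then \eqref{pointwise} and \eqref{slow} give $\|F\|\le C\|f\|_X$. Applying \eqref{env} and Theorem \ref{blocks}(i) to the levels of the wavelet series gives the converse. For $p=q=2$ and $s=\alpha$, the condition $\|F\|<\infty$ reads
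\[
\sup_P\ \ell(P)^{2\alpha-n}\sum_{I\subset P}\sum_\epsilon\ell(I)^{-2\alpha}|\langle f,\Phi_I^\epsilon\rangle|^2<\infty .
\]
This is the wavelet characterization of $Q_\alpha$ in \cite{EJPX} and \cite[Section 2.2]{YQL}.
\end{remark}

\section{Fefferman-Stein type decomposition of $Q$-spaces}

\subsection{Two obstructions}
The first obstruction comes from functions of fewer variables.

\begin{theorem}\label{negative}
Let $K$ be admissible and $sp\le\kappa_-$. There is $v\in X$ such that no $u\in L^\infty$ satisfies $Ku=Kv$.
\end{theorem}

\begin{proof}
Choose $\nu$ and a subspace $V$ of dimension $k=\kappa_-$ with $V\setminus\{0\}\subset Z_\nu$. Let $y$ be the orthogonal projection of $x$ on $V$. Take $\phi\in C_c^\infty(V)$ with $\phi\ge0$ and $\phi=1$ near $0$, and put
\[
h(x)=\sum_{j\ge1}j^{-1}\phi(2^jy),\qquad v=h\nu .
\]
Then $h\to\infty$ as $y\to0$. The envelope of this series satisfies $a_j\le Cj^{-1}\one_{\{|y|\le C2^{-j}\}}$. For $P\in\D_i$ and $j\ge\max\{i,1\}$,
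\[
\ell(P)^{s-n/p}2^{js}\|a_j\|_{L^p(P)}\le Cj^{-1}2^{-(j-i)(k/p-s)}\le Cj^{-1}.
\]
Since $q>1$, we get $\|a\|_{\mathbf b}<\infty$. Moreover,
\[
\sum_j2^{js}a_j\le G(y):=\frac{C\,|y|^{-s}}{\log(2+1/|y|)}\one_{\{|y|\le C\}} .
\]
We have $\int_PG^p\,dx\le C\ell(P)^{n-sp}$. If $sp<k$, this follows from $G\le C|y|^{-s}$. If $sp=k$, it follows from $G\in L^p(V)$. So $\|a\|_{\mathbf f}<\infty$ as well, and $v\in X$ by Theorem \ref{blocks}.

Suppose that $u\in L^\infty$ and $Ku=Kv$. Average the translates of $u$ over large balls of $V^\perp$ and take a weak$^*$ limit point $\bar u$. Then $\bar u$ is bounded, depends only on $y$, and satisfies $K\bar u=Kv$. Thus $w=\bar u-v$ satisfies $w=\Pi(D)w$ modulo polynomials.

Now $\widehat w$ is the tensor product of a distribution on $V$ and the Dirac mass of $V^\perp$, while $\nu^{\mathsf T}\Pi(\xi)=0$ on $V\setminus\{0\}$. Hence $\nu\cdot w$ is a polynomial. It lies in $BMO$, so it is constant. This makes $h$ bounded, a contradiction.
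\end{proof}

Next, let $\theta_1,\dots,\theta_m$ be scalar symbols, smooth off the origin and homogeneous of degree zero, with $\theta_i(-\xi)=\overline{\theta_i(\xi)}$. Write $K_i=\theta_i(D)$, $\theta=(\theta_1,\dots,\theta_m)$ and $Kg=\sum_iK_ig_i$.

\begin{lemma}\label{zero}
If $\theta(\xi_0)=0$ for some unit vector $\xi_0$, then $X\ne\sum_iK_iX$.
\end{lemma}

\begin{proof}
Let $\chi\neq0$ be a real Schwartz function with $\widehat\chi$ supported in the unit ball. For dyadic $R\ge4$ put $f_R(x)=\chi(x/R)\cos(\xi_0\cdot x)$. Viewing $f_R$ as a single block at level $0$ gives $\|f_R\|_X\le CR^s$.

If $K$ were onto, the open mapping theorem would give $g$ with $Kg=f_R$ and $\|g\|_X\le CR^s$. By Lemma \ref{seq}(i), $\langle\Delta_jg\rangle_P\le C$ for $|j|\le2$ and all dyadic $P$ of side $R$.

All derivatives of $\zeta\mapsto\theta(\pm\xi_0+\zeta/R)$, including that of order zero, are $O(1/R)$ on the unit ball. Therefore $|K^*f_R(x)|\le CR^{-1}(1+|x|/R)^{-n-1}$. For large $R$ we obtain
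\[
R^n\le C\|f_R\|_2^2=C\sum_{|j|\le2}\int\Delta_jg\cdot K^*f_R\le CR^{n-1},
\]
which is impossible.
\end{proof}

\subsection{Decomposition of $Q_\alpha(\R^n)$}
The positive results all follow from the next theorem, whose proof is postponed to Section 6.

\begin{theorem}\label{positive}
Let $K$ be admissible and $sp>\kappa_+$. For every $v\in X$ there is $u\in X\cap L^\infty$ such that
\[
Ku=Kv,\qquad\|u\|_\infty+\|u\|_X\le C\|v\|_X .
\]
\end{theorem}

Return to the scalar operators $K_1,\dots,K_m$. We say that they \emph{decompose} $X$ if every $f\in X$ equals $\sum_iK_ig_i$ modulo constants, with $g_i\in X\cap L^\infty$. If $\theta$ has no zero, then $K$ is admissible. In that case the orthogonal complement of $\ker\theta(\xi)$ is spanned by $\overline{\theta(\xi)}$, so
\begin{equation}\label{Zscalar}
Z_\nu=\{\xi\ne0:\theta(\xi)\in\mathbb C\nu\}.
\end{equation}

\begin{theorem}\label{general}
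If $\theta$ has no zero and $sp>\kappa_+$, then $K_1,\dots,K_m$ decompose $X$, and one can arrange
\begin{equation}\label{bound}
\sum_i\big(\|g_i\|_\infty+\|g_i\|_X\big)\le C\|f\|_X .
\end{equation}
If $\theta$ has a zero, or if $sp\le\kappa_-$, they do not decompose $X$. In particular:
\begin{itemize}
\item[(i)] For $sp\le1$, they decompose $X$ if and only if $\theta(\xi)$ and $\theta(-\xi)$ are linearly independent for every $\xi\neq0$.
\item[(ii)] For $sp>n-1$, they decompose $X$ if and only if $\theta$ has no zero and its values do not all lie on one complex line through the origin.
\end{itemize}
\end{theorem}

\begin{proof}
For the first claim, put $v=(\bar\theta/|\theta|^2)(D)f$. Then $Kv=f$ and $\|v\|_X\le C\|f\|_X$ by Theorem \ref{blocks}, so Theorem \ref{positive} applies. The negative claims follow from Lemma \ref{zero} and from Theorem \ref{negative} with $f=Kv$.

The vectors $\theta(\xi)$ and $\theta(-\xi)=\overline{\theta(\xi)}$ are dependent exactly when $\theta(\xi)$ is a complex multiple of a real vector. Thus, for $\theta$ without zeros, the condition in (i) says that $\kappa_-=0$. The span of the values of $\theta$ is invariant under conjugation, so the condition in (ii) says that $\kappa_-<n$. Now use \eqref{extreme}.
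\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\emptyset\ne S\subset\{0,1,\dots,n\}$. The operators $R_i$, $i\in S$, decompose $X$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $0\in S$ and $|S|-1>n-sp$;
\item[(b)] $S=\{1,\dots,n\}$ and $sp>1$.
\end{itemize}
In these cases \eqref{bound} holds. In particular, for $0<\alpha\le n/2$,
\[
Q_\alpha(\R^n)=\sum_{i\in S}R_i\big(Q_\alpha(\R^n)\cap L^\infty(\R^n)\big)
\]
if and only if \eqref{answer} holds.
\end{theorem}

\begin{proof}
Suppose that $0\in S$. After relabeling, $S=\{0,1,\dots,l\}$ and
\[
\theta(\xi)=(1,-\mathrm i\xi_1/|\xi|,\dots,-\mathrm i\xi_l/|\xi|).
\]
This is a complex multiple of a real vector exactly when $\xi_1=\dots=\xi_l=0$. By \eqref{Zscalar}, $Z_\nu\cup\{0\}$ is a subspace of dimension $n-l$ if $\nu=\pm(1,0,\dots,0)$, and $Z_\nu$ is empty otherwise. Hence $\kappa_-=\kappa_+=n-l$.

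If $S=\{1,\dots,n\}$, then $\theta(\xi)=-\mathrm i\xi/|\xi|$ and $Z_\nu\cup\{0\}=\R\nu$. Hence $\kappa_-=\kappa_+=1$. For every other $S$, the symbol vanishes on a coordinate axis. Theorem \ref{general} covers all three cases. Finally, take $p=q=2$ and $s=\alpha$.
\end{proof}

\begin{corollary}\label{hodge}
Let $1\le l\le n-1$. If $sp>n-l$, then for every $l$-form $v$ with coefficients in $X$ there is an $l$-form $u$ such that
\[
du=dv,\qquad\|u\|_\infty+\|u\|_X\le C\|v\|_X .
\]
If $sp\le n-l$, then for some such $v$ the equation $du=dv$ has no bounded solution. In particular, the first statement holds for every $l$ in $\dot B^{n/p}_{p,q}$ and $\dot F^{n/p}_{p,q}$, for all $1<p<\infty$ and $1<q\le\infty$.
\end{corollary}

\begin{proof}
The operator $K=d(-\Delta)^{-1/2}$ is admissible, and $\ker\theta(\xi)=\xi\wedge\Lambda^{l-1}$. Thus $Z_\nu\cup\{0\}$ is the subspace $V=\{\xi:\iota_\xi\nu=0\}$, where $\iota_\xi$ is contraction. Since $0\ne\nu\in\Lambda^l(V^\perp)$, we have $\dim V\le n-l$, with equality for $\nu=dx_1\wedge\dots\wedge dx_l$. So $\kappa_-=\kappa_+=n-l$.

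For $w\in BMO$, the identity $Kw=0$ says that $dw$ is a polynomial. Mollified at scale $R$, the form $dw$ is uniformly $O(1/R)$, so this polynomial is zero. Now apply Theorems \ref{positive} and \ref{negative}.
\end{proof}

\begin{remark}
Theorem \ref{main} has a dual form for the predual $P^\alpha$ of $Q_\alpha$, normed by duality. Assume \eqref{answer}, and let $h$ and $h_i$ have Fourier transforms in $C_c^\infty(\R^n\setminus\{0\})$. Pairing $h$ with $f=\sum_{i\in S}R_ig_i$ gives
\[
\|h\|_{P^\alpha}\le C\sum_{i\in S}\big(\|R_ih-h_i\|_{L^1}+\|h_i\|_{P^\alpha}\big).
\]
\end{remark}

\begin{remark}
We do not know the exact threshold for an admissible $K$ with $\kappa_-<\kappa_+$. By \eqref{extreme}, an undecided case can occur only if $n\ge3$ and $1<sp\le n-1$. The question seems close to that of the dimension of measures under Fourier constraints; see \cite{ADHR,SS}.
\end{remark}

\section{The proof of Theorem \ref{positive}}

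We first construct a bounded solution up to an error of half the size of the data. Then we iterate.

\subsection{An approximation lemma}

\begin{lemma}\label{step}
There is a constant $A$ with the following property. For every finite block family $v$ with $[v]<\infty$, there are finite block families $u$ and $E$ such that
\[
K(\Sigma v-\Sigma u-\Sigma E)=0,\qquad\|\Sigma u\|_\infty+[u]\le A[v],\qquad[E]\le\tfrac12[v].
\]
\end{lemma}

\begin{proof}
Put $\gamma=2^{-s/8}$ and $T=C_0\lambda$. We will choose first the integer $C_0\ge2/s$, then $L=2^\lambda$, and last a small $\eta\in(0,1)$, all independently of $v$. By homogeneity we may assume that $[v]=\eta$. Let $v_j=0$ outside $j_0\le j\le j_1$, and apply Section 3 to the envelope $a$ of $v$.

\medskip\noindent\textbf{Step 1: the construction.}
Let $\ell_j=L2^{-j}$, and let $\A_j$ be the set of active cubes of side $\ell_j$. Put
\[
B_j=\sum_{Q\in\A_j}b_Q\rho_Q=(b^\A)^*_{j-\lambda}.
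\]
By \eqref{crude}, $0\le B_j\le C_L\eta$. We take $\eta$ so small that $B_j\le1-\gamma$.

Start with $g_{j_0}=0$ and $\sigma_{j_0}=0$, and suppose that $g_j$ and $\sigma_j$ have been defined. For $Q\in\A_j$ choose a unit vector $\nu_Q$ with $g_j(x_Q)=|g_j(x_Q)|\nu_Q$. Let $w_Q$ and $e_Q$ be given by Lemma \ref{corrector} for $\nu_Q$. Define
\begin{gather*}
w_j=\sum_{Q\in\A_j}w_Q,\qquad e_j=\sum_{Q\in\A_j}e_Q,\qquad h_j=v_j-w_j-e_j,\\
g_{j+1}=(1-B_j)g_j+h_j,\qquad\sigma_{j+1}=\gamma^2\sigma_j+\tfrac12B_j .
\end{gather*}
The series converge boundedly and locally uniformly, together with their derivatives of order at most $n$. So $g_{j+1}\in C^n$ and $Kw_j=0$. For $|\beta|\le n$,
\begin{equation}\label{pieces}
\ell_j^{|\beta|}\big(|\partial^\beta B_j|+|\partial^\beta e_j|\big)\le CB_j,\qquad\ell_j^{|\beta|}|\partial^\beta w_j|\le C_LB_j .
\end{equation}
It follows that $\ell_j^{|\beta|}|\partial^\beta h_j|\le C_L\eta$.

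We prove by induction on $j$ that
\begin{align}
\ell_j^{|\beta|}|\partial^\beta g_j|&\le\sqrt\eta\qquad(1\le|\beta|\le n),\label{smooth}\\
|g_j|^2+\sigma_j&\le1 .\label{ball}
\end{align}
Both hold for $j=j_0$. Assume that they hold for $j$.

\medskip\noindent\textbf{Step 2: the derivatives.}
Leibniz' rule and the induction hypothesis give
\begin{equation}\label{damp}
\ell_j^{|\beta|}|\partial^\beta(B_jg_j)|\le CB_j\qquad(|\beta|\le n).
\end{equation}
Since $\ell_{j+1}=\ell_j/2$, for $1\le|\beta|\le n$ and small $\eta$ we get
\[
\ell_{j+1}^{|\beta|}|\partial^\beta g_{j+1}|\le\tfrac12\big(\sqrt\eta+C_L\eta\big)\le\sqrt\eta .
\]
This is \eqref{smooth} for $j+1$.

\medskip\noindent\textbf{Step 3: the cubes which are not active.}
Let $z_j=|v_j|$ outside $\bigcup\A_j$, and $z_j=0$ on $\bigcup\A_j$. We claim that
\begin{equation}\label{margin}
3z_j\le(\gamma-\gamma^2)\sigma_j .
\end{equation}
If $z_j(x)>0$, then the cube $Q\in\D_{j-\lambda}$ containing $x$ is not active, and $b_Q>0$. By Lemma \ref{active}(i) and \eqref{crude}, for some $t\ge T$ it has an ancestor $Q'\in\A_{j-t}$ with
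\[
z_j(x)\le L^nb_Q\le L^n2^{-ts/2}b_{Q'}\le CL^n2^{-ts/2}B_{j-t}(x).
\]
Here $j-t\ge j_0$, because $b_{Q'}>0$. The recursion for $\sigma$ gives
\[
\sigma_j\ge\tfrac12\gamma^{2(t-1)}B_{j-t}\ge\tfrac12\,2^{-ts/4}B_{j-t}.
\]
Hence
\[
z_j(x)\le CL^n2^{-Ts/4}\sigma_j(x)=C2^{\lambda(n-C_0s/4)}\sigma_j(x).
\]
We fix $C_0$ so large that this implies \eqref{margin} for every $\lambda\ge1$.

\medskip\noindent\textbf{Step 4: the uniform bound.}
For $Q\in\A_j$ put $h_Q=v_j\one_Q-w_Q-e_Q$. Then $|h_j-\sum_{Q\in\A_j}h_Q|=z_j$. By \eqref{crude}, \eqref{dominate} and \eqref{size},
\[
\nu_Q\cdot h_Q\le0,\qquad|h_Q|\le C_Lb_Q\rho_Q^2 .
\]
In particular $g_j(x_Q)\cdot h_Q(x)\le0$ for all $x$. Using \eqref{smooth}, we find
\begin{align*}
g_j(x)\cdot h_Q(x)&\le\big(g_j(x)-g_j(x_Q)\big)\cdot h_Q(x)\\
&\le C_L\sqrt\eta\,\frac{|x-x_Q|}{\ell_j}\,b_Q\rho_Q(x)^2\le C_L\sqrt\eta\,b_Q\rho_Q(x).
\end{align*}
Summing over $Q$ and using $|g_j|\le1$, we get
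\[
g_j\cdot h_j\le z_j+C_L\sqrt\eta\,B_j.
\]
Also $|h_j|\le z_j+C_LB_j$ and $|h_j|\le C_L\eta$, so $|h_j|^2\le C_L\eta(z_j+B_j)$. For small $\eta$, therefore,
\[
2(1-B_j)\,g_j\cdot h_j+|h_j|^2\le3z_j+\tfrac12B_j .
\]
Now \eqref{ball}, the bound $\gamma\le1-B_j\le1$, and \eqref{margin} give
\begin{align*}
|g_{j+1}|^2&\le(1-B_j)(1-\sigma_j)+3z_j+\tfrac12B_j\\
&\le1-\tfrac12B_j-\gamma\sigma_j+3z_j\\
&\le1-\tfrac12B_j-\gamma^2\sigma_j=1-\sigma_{j+1}.
\end{align*}
This completes the induction.

\medskip\noindent\textbf{Step 5: the error.}
For $j_0\le j\le j_1$ put
\[
u_j=g_{j+1}-g_j,\qquad E_{j-\lambda}=e_j+B_jg_j,
\]
and let all other blocks be zero. Then $v_j=u_j+E_{j-\lambda}+w_j$, so $K(\Sigma v-\Sigma u-\Sigma E)=0$. Moreover $|\Sigma u|=|g_{j_1+1}|\le1=\eta^{-1}[v]$.

The side of the cubes in $\D_{j-\lambda}$ is $\ell_j$. Hence \eqref{pieces} and \eqref{damp} show that $E$ satisfies the hypothesis of \eqref{env} with $F=Cb^\A$. By Lemma \ref{active}(ii),
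\[
[E]\le C\|b^\A\|\le CC_0\lambda\,2^{\lambda(k/r-s)}[v].
\]
Here $C$ is independent of $L$, and $k/r<s$. We fix $\lambda$ so large that $[E]\le\frac12[v]$, and then fix $\eta$ as required in Steps 1, 2 and 4.

Finally, \eqref{pieces}, \eqref{damp} and \eqref{slow} show that the envelope of $(u_j-v_j)_j$ is at most $(C_LB_j)_j$. Lemma \ref{seq}(ii),(iii) then gives
\[
[u]\le[v]+C_L\|b^\A\|\le C_L[v].\qedhere
\]
\end{proof}

\subsection{The iteration}
Let $v\in X$ and $J\in\mathbb N$. Let $v^{(0)}$ be the finite block family $(\Delta_jv)_{|j|\le J}$. By Theorem \ref{blocks}(ii), $[v^{(0)}]\le C\|v\|_X$, uniformly in $J$.

Given $v^{(i)}$, let $u^{(i)}$ and $v^{(i+1)}$ be the families $u$ and $E$ supplied by Lemma \ref{step}. Then $[v^{(i)}]\le2^{-i}[v^{(0)}]$. By Theorem \ref{blocks}(i), the series $U_J=\sum_{i\ge0}\Sigma u^{(i)}$ converges in $L^\infty$ and in $X$, while $\Sigma v^{(i)}\to0$ in $BMO$. Hence
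\[
KU_J=K\sum_{|j|\le J}\Delta_jv,\qquad\|U_J\|_\infty+\|U_J\|_X\le C\|v\|_X .
\]

Along a subsequence, $U_J$ converges weak$^*$ in $L^\infty$ to a function $u$ with $\|u\|_\infty\le C\|v\|_X$. Then $\Delta_jU_J\to\Delta_ju$ pointwise for each $j$, and Fatou's lemma gives $\|u\|_X\le C\|v\|_X$. If $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$, then $\langle U_J,K^*\psi\rangle=\langle v,K^*\psi\rangle$ for all large $J$. Passing to the limit, we obtain $Ku=Kv$. This proves Theorem \ref{positive}. \qed

\end{document}
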